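# Optimal stability constants for time-harmonic elastic scattering in nearly incompressible nontrapping media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scattering of time-harmonic elastic waves by a smooth clamped obstacle in a smooth heterogeneous solid, with the exact radiation condition. The frequency $\omega$ and the Lamé ratio $\lambda/\mu$ tend to infinity at unrelated rates. If neither shear rays nor pressure rays are trapped, we prove a stability estimate that is linear in $\omega$ and uniform in $\lambda/\mu$. No star-shapedness or monotonicity is assumed. Under the usual finite-contact condition we also find the optimal constant: $\omega$ times the norm of the solution operator converges to $T_{\rm S}/\pi$, where $T_{\rm S}$ is the longest travel time of a shear ray. For a homogeneous solid, a robust estimate then holds if and only if the obstacle is nontrapping.

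**Keywords:** Elastodynamics, Nearly incompressible materials, Nontrapping scatterers, Resolvent estimates, Semiclassical measures

## 1. Introduction

The norm of the solution operator of a time-harmonic wave problem governs the decay of waves in time and the resolution that a numerical method needs. Its high-frequency behavior is well understood for scalar waves. If $u$ is the outgoing solution of $-\omega^2u-c^2\Delta u=f$ outside a smooth Dirichlet obstacle, $f$ is supported in a ball $B_\ell$, and every ray escapes, then $\omega\|u\|\le C\|f\|$ in $L^2(B_\ell)$ [3, 13, 14, 17]. Galkowski, Spence and Wunsch [10] showed that, asymptotically, $C$ is at most $1/\pi$ times the longest travel time of a ray. They also showed that this value is optimal when there is no obstacle.

An elastic solid has a second large parameter, since $\lambda/\mu$ is large in materials such as rubber or soft tissue. Chaumont-Frelet and Nicaise [5] raised the question of estimates that are sharp in $\omega$ and uniform in $\lambda/\mu$, improving on [2, 9]. They obtained such estimates in free space, and for star-shaped obstacles and radially monotone coefficients inside an absorbing sphere. Their bounds lose uniformity when the obstacle is only almost star-shaped, or when the absorbing condition is tuned to imitate radiation.

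Here we replace these structural hypotheses by a condition on rays, and we treat the scattering problem itself:

$$
\begin{cases}
-\omega^2\rho u-\operatorname{div}\sigma(u)=\rho f&\text{in }\Omega=\mathbb R^d\setminus D,\\
u=0&\text{on }\Gamma=\partial D,\\
u\text{ is outgoing},
\end{cases}\tag{1.1}
$$

where $\sigma(u)=\mu(\nabla u+\nabla u^T)+\lambda(\operatorname{div}u)I$ and $\lambda=\Lambda\lambda_0$. The functions $\rho,\mu,\lambda_0$ are fixed, and $\Lambda$ is large.

The main result is the following. Suppose that the two ordinary billiard flows with speeds $\sqrt{\mu/\rho}$ and $\sqrt{\lambda_0/\rho}$ are nontrapping. Then, for $f$ supported in $B_\ell$,

$$
\omega\|u\|_{\rho,\Omega\cap B_\ell}\le\Big(\frac{T_{\rm S}}{\pi}+o(1)\Big)\|f\|_{\rho,\Omega\cap B_\ell}
\qquad\text{as }\min(\omega,\Lambda)\to\infty,\tag{1.2}
$$

where $T_{\rm S}$ is the longest time that a shear ray spends in $B_\ell$ (Theorem 5.1). If shear rays have finite-order contact with $\Gamma$, then $T_{\rm S}/\pi$ is the exact limit of the best constant, and no such estimate holds when $T_{\rm S}=\infty$ (Theorem 6.2). Rays that change type at the boundary appear neither in the hypotheses nor in the constant.

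The closest microlocal results concern the two ends of the parameter range. For fixed Lamé constants, Yamamoto [21] proved exponential local energy decay for a class of clamped obstacles containing the strictly convex ones, and Burq and Lebeau [4] described the propagation of defect measures with mode conversion. For the constant-coefficient Stokes system in a bounded domain, Sun [16] proved propagation of the support of defect measures; see [6] for an application. To our knowledge, (1.2) is new in three respects:

(i) it is uniform between these two ends;

(ii) it covers general nontrapping obstacles and media;

(iii) it identifies the optimal constant, with a lower bound that allows reflections.

We use the contradiction argument of [3, 10], the boundary commutator calculation of Gérard and Leichtnam [11], and escape functions as in [14]. The difficulty is that the energy does not control the pressure $\lambda\operatorname{div}u$, whose wavelength may have any size relative to the domain. Two arguments overcome this. We first show that, at its own scale, the pressure solves an approximate Neumann problem and carries no energy in the limit. We then show that its remaining effect on the shear waves is a boundary term with a favorable sign.

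The thresholds in $\omega$ and $\Lambda$ that we obtain are not explicit, and our data are smooth. The results therefore complement the bounds of [5], which hold at all frequencies and allow jumps in the coefficients.

Section 2 fixes the setting and Section 3 collects scalar tools. Section 4 contains the new elastic estimates. The upper and lower bounds are proved in Sections 5 and 6, and Section 7 gives examples. Two appendices treat escape functions and elliptic regularity.

## 2. Settings

### 2.1. Domain

Let $d\in\{2,3\}$. The obstacle $D$ is the closure of a bounded $C^\infty$ open set, possibly empty, and $\Omega=\mathbb R^d\setminus D$ is connected. The unit normal $\nu$ to $\Gamma$ points into $\Omega$. We fix $\ell>\ell_0$ with $D\subset B_{\ell_0}$, and write $\Omega_R=\Omega\cap B_R$.

### 2.2. Material coefficients

The functions $\rho,\mu,\lambda_0\in C^\infty(\mathbb R^d)$ are positive, and constant outside $B_{\ell_0}$. By changing units and rescaling $\Lambda$, we take these constants equal to $1$. We set

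$$
c_{\rm S}=\sqrt{\mu/\rho},\qquad c_{\rm P}=\sqrt{\lambda_0/\rho}.
$$

The physical pressure speed is asymptotic to $\sqrt\Lambda\,c_{\rm P}$.

### 2.3. Functional setting

We write $\|\cdot\|_U$ for the $L^2(U)$ norm and $\|\cdot\|_{\rho,U}$ for its version with weight $\rho$. The space $H^s_h$ is $H^s$ with each derivative multiplied by $h$. Unless another set is indicated, "loc" refers to compact subsets of $\overline\Omega$. Constants hidden in $\lesssim$ and $O(\cdot)$ do not depend on $\omega$ or $\Lambda$.

### 2.4. Model problem

Let $f\in L^2(\Omega_\ell)$ be extended by zero. In (1.1), "outgoing" is Kupradze's condition: the curl and the divergence of $u$ satisfy Sommerfeld's condition with wavenumbers $\omega$ and $\omega/\sqrt{\Lambda+2}$, respectively. Existence and uniqueness are classical, see e.g. [19]. We study

$$
\mathscr C(\omega,\Lambda)=\sup_{f\ne0}\frac{\omega\|u\|_{\rho,\Omega_\ell}}{\|f\|_{\rho,\Omega_\ell}}.
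$$

### 2.5. Rays

For $c=c_{\rm S}$ or $c=c_{\rm P}$, let

$$
\Sigma=\{(x,\xi)\in\overline\Omega\times\mathbb R^d:\ c(x)|\xi|=1\},\qquad
H=c^2\xi\cdot\nabla_x-c|\xi|^2\nabla c\cdot\nabla_\xi .
$$

Near $\Gamma$ we use normal coordinates $y=(y',y_d)$ for the metric $c^{-2}dx^2$, with $y_d>0$ in $\Omega$, and dual variables $\eta=(\eta',\eta_d)$. Then

$$
c^2|\xi|^2-1=\eta_d^2-r(y,\eta'),
$$

where $1-r$ is a positive definite quadratic form in $\eta'$. We have $\partial_{y_d}=c\,\partial_\nu$ on $\Gamma$ and, with $r_d=\partial_{y_d}r$,

$$
Hy_d=\eta_d,\qquad H\eta_d=\tfrac12r_d,\qquad Hr=\eta_d\,r_d.\tag{2.1}
$$

A *ray* is a generalized bicharacteristic in the sense of Melrose and Sjöstrand [12, §24.3]. It follows $H$ over $\Omega$. At a boundary point with $r>0$, $\eta_d$ jumps from $-\sqrt r$ to $\sqrt r$. At a boundary point with $r=0$, its velocity is $H$ if $r_d>0$, and $H-\frac12r_d\,\partial_{\eta_d}$ otherwise.

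Let $T_{\rm S},T_{\rm P}\in(0,\infty]$ be the suprema of the durations of rays lying over $\overline{B_\ell}$, for $c_{\rm S}$ and $c_{\rm P}$ respectively. *Nontrapping* means that the relevant time is finite.

For the lower bound only, we use the *finite-contact condition*: no geodesic of $c_{\rm S}^{-2}dx^2$ is tangent to $\Gamma$ to infinite order. Under this condition, shear rays define a continuous flow on $\Sigma$ once the two ends of each reflection are identified [12, 13].

### 2.6. Frequency regime

A sequence of pairs $(\omega,\Lambda)$ is *admissible* if $\omega\to\infty$, $\Lambda\to\infty$, and

$$
T_{\rm P}<\infty\quad\text{or}\quad\omega^2/\Lambda\text{ is bounded}.
$$

We omit the index of sequences and pass to subsequences without comment.

## 3. Standard key identities

Let $\alpha,\beta$ be smooth positive functions with $\alpha/\beta=c^2$. For a sequence $h\to0$, we consider

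$$
P=-h^2\beta^{-1}\operatorname{div}(\alpha\nabla\,\cdot)-V,
$$

where $V$ is real and $V\to1$ in $C^\infty$. We write $(z,z')=\int_\Omega z\overline{z'}\beta\,dx$.

### 3.1. Defect measures

Let $z,z'$ be bounded sequences in $L^2_{\rm loc}$, extended by zero to $\mathbb R^d$. Along a subsequence,

$$
(a(x,hD)z,z')\to\int a\,dm[z,z']\qquad\forall a\in C_c^\infty(\mathbb R^{2d}),
$$

where $D=-i\nabla$; see [11] and [22, Chapter 5]. For vector fields we sum over Cartesian components. The measures of a finite family of sequences form a nonnegative Hermitian matrix, so they obey the Cauchy–Schwarz inequality.

If $z'$ is bounded in $H^1_{h,\rm loc}$, its zero extension is locally bounded in $H_h^{1/4}(\mathbb R^d)$. No mass is then lost at $\xi=\infty$, and $(\chi z,z')\to\int\chi(x)\,dm[z,z']$ for $\chi\in C_c^\infty(\mathbb R^d)$.

### 3.2. Outgoing solutions

We use three facts about the free Helmholtz equation.

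**(O1)** For $\chi\in C_c^\infty(\mathbb R^d)$, $0<h\le1$ and $k>0$, the outgoing resolvents satisfy

$$
\|\chi(h^2\Delta+1)^{-1}\chi\|_{H_h^{-2}\to L^2}\lesssim h^{-1},\qquad
\|\chi\nabla^2(\Delta+k^2)^{-1}\chi\|_{L^2\to L^2}\lesssim1+k.
$$

These follow from the classical $O(1/k)$ bound and elliptic regularity, and for $k\le1$ from the expansion of the kernel.

**(O2)** If $v$ is an outgoing solution of $(\Delta+k^2)v=0$ in $|x|>R_0$, then $\|v(R\,\cdot)\|_{L^2(S^{d-1})}$ is nonincreasing in $R>R_0$. If $k\le1/2$, its spherical mean $v_0$ satisfies $|v_0(R)|\le C_R|\log k|\,|v_0'(R)|$. Both statements follow by separation of variables, since the modulus of a Hankel function decreases [18, §13.74].

**(O3)** The defect measure of a locally bounded sequence of outgoing solutions of $(h^2\Delta+1)v=0$ in $|x|>\ell$ is carried there by $\{x\cdot\xi\ge0\}$. See [3, Proposition 3.5] and [10, §3.1].

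### 3.3. Multipliers

A *multiplier* is a real function $a\in C^\infty(\mathbb R^{2d})$, compactly supported in $x$, that does not decrease at reflections:

$$
a(y',0,\eta',\sqrt r)\ge a(y',0,\eta',-\sqrt r)\qquad\text{when }r>0.\tag{3.1}
$$

Given $\delta>0$, we associate an operator $A$ with $a$. By a nonnegative partition of unity in $x$, it suffices to treat two cases and add the results. All kernels are cut off symmetrically inside the relevant chart.

If $a$ is supported away from $\Gamma$, we cut it off near $\xi=0$ and for large $\xi$, without changing it near $\Sigma$. We then take its Weyl quantization, symmetric for $(\cdot,\cdot)$.

If $a$ is supported in a boundary chart, we split it into even and odd parts in $\eta_d$. A smooth even function of $\eta_d$ is a smooth function of $\eta_d^2$ [20]. Substituting $r$ for $\eta_d^2$ gives

$$
a=a_0(y,\eta')+a_1(y,\eta')\eta_d\quad\text{on }\Sigma .
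$$

Both sides have the same $H$-derivative on $\Sigma$. By (3.1), $a_1\ge0$ on $\{y_d=0,\ r\ge0\}$. We cut off $a_0$ and $a_1$ outside a small neighborhood of $\{r\ge0\}$. They are then compactly supported, and

$$
a_1\ge-\delta,\qquad a_1r\ge-\delta\qquad\text{on }\{y_d=0\}.\tag{3.2}
$$

Write $\beta\,dx=j\,dy$, and let $\langle\cdot,\cdot\rangle$ be the inner product on $\Gamma$ for the measure $j\,dy'=\beta c\,dS$. We set

$$
\mathsf D=j^{-1/2}hD_{y_d}j^{1/2},\qquad A_i=j^{-1/2}a_i^{\rm w}(y,hD_{y'})j^{1/2},\qquad
A=A_0+\tfrac12(A_1\mathsf D+\mathsf DA_1).
$$

Integration by parts gives

$$
(\mathsf Dz,z')-(z,\mathsf Dz')=ih\langle z,z'\rangle,\qquad
(Az,z')-(z,Az')=ih\langle A_1z,z'\rangle.\tag{3.3}
$$

### 3.4. Key inequality

**Lemma 3.1 (Commutator inequality).** *Let $z$ be bounded in $H^1_{h,\rm loc}$, with $Pz\to0$ in $L^2_{\rm loc}$. Assume one of the following:*

- *(D) $z=0$ on $\Gamma$, and $h\partial_\nu z$ is bounded in $L^2(\Gamma)$;*
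- *(N) $z$ is bounded in $L^2(\Gamma)$, and $h\partial_\nu z\to0$ in $H_h^{-1}(\Gamma)$.*

*Then $m=m[z,z]$ is carried by $\Sigma$. For every multiplier $a$,*

$$
\int Ha\,dm\le\liminf h^{-1}\operatorname{Im}(Pz,Az)+C\delta,\tag{3.4}
$$

*with $C$ independent of $\delta$. Moreover, $(F,Az)\to\int a\,dm[F,z]$ whenever $F$ is bounded in $L^2$.*

*Proof.* Commuting zero extension with $P$, $\mathsf D$ or $\mathsf D^2$ produces layers on $\Gamma$. By the trace bounds, these are $O(h^{1/2})$ in $H_h^{-2}$. Hence $m$ is carried by $\Sigma$.

Let $B$ be a tangential operator with compactly supported symbol $b(y,\eta')$. We have $P=\mathsf D^2-Q$, where $Q$ is symmetric and tangential, with principal symbol $r+V-1$. Thus $B\mathsf D^kz$ is bounded in $L^2$ for $k\le2$, and in $H_h^1$ for $k\le1$. Since the layers are negligible and no mass is lost at infinity,

$$
(B\mathsf D^kz,z)\to\int b\,\eta_d^k\,dm\qquad(k\le2).
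$$

The limit of $(F,Az)$ follows in the same way.

In a boundary chart, (3.3) yields

$$
\frac2h\operatorname{Im}(Pz,Az)=\frac ih([P,A]z,z)+\langle(\mathsf DA-A_1P)z,z\rangle+\langle Az,\mathsf Dz\rangle .
$$

The calculation is legitimate because $A_0$ and $A_1$ are smoothing in $y'$. The first term on the right tends to $2\int Ha\,dm$. The other two add up to

$$
\langle A_1\mathsf Dz,\mathsf Dz\rangle+\operatorname{Re}\langle A_1Qz,z\rangle+2\operatorname{Re}\langle A_0\mathsf Dz,z\rangle+O(h).
$$

Only the first of these terms survives in case (D), and only the second in case (N). By (3.2) and the sharp Gårding inequality, the surviving term is at least $-C\delta-o(1)$. Away from $\Gamma$ there are no boundary terms. ∎

The multipliers we need are built from the following function, constructed in Appendix A.

**Lemma 3.2 (Escape function).** *Suppose that rays over $\overline{B_\ell}$ last at most $T<\infty$, and let $T'>T$. There are $\ell'>\ell$ and a real $\tau\in C^\infty(\mathbb R^{2d})$, odd in $\xi$ and satisfying (3.1), such that $|\tau|<T'/2$ and $H\tau\ge1$ on $\Sigma\cap\{|x|\le\ell'\}$.*

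With $\ell'$ as in this lemma, an *outer cutoff* is a radial nonincreasing $\chi\in C_c^\infty(B_{\ell'})$ equal to $1$ near $\overline{B_\ell}$. For a measure as in (O3), $H\chi\le0$ on its support.

## 4. New estimates

We rescale by setting

$$
h=\omega^{-1},\qquad\varepsilon=(\Lambda+2)^{-1/2},\qquad\kappa=\varepsilon/h,\qquad b=\varepsilon^2(\lambda+2\mu),\qquad F=hf.
$$

Thus $\kappa$ is the pressure wavenumber at infinity, $b\to\lambda_0$ in $C^\infty$, and $\mathscr C=\sup\|u\|_{\rho,\Omega_\ell}/\|F\|_{\rho,\Omega_\ell}$.

In this section we take solutions of (1.1) along an admissible sequence, with

$$
\|u\|_{\Omega_\ell}+\|F\|_{\Omega_\ell}\lesssim1.\tag{4.1}
$$

We may assume that $\kappa\to\kappa_0\in[0,\infty]$. Define

$$
\phi=h^2(\lambda+2\mu)\operatorname{div}u,\qquad w_{ij}=h(\partial_ju_i-\partial_iu_j).
$$

The product rule gives

$$
h^2\operatorname{div}\sigma(u)=\nabla\phi+h\operatorname{div}(\mu w)+2h^2\Big(\sum_j\partial_j\mu\,\nabla u_j-(\operatorname{div}u)\nabla\mu\Big).
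$$

Consequently,

$$
u+\rho^{-1}\nabla\phi+h\operatorname{div}(c_{\rm S}^2w)=hG,\qquad\operatorname{div}u=\kappa^2\phi/b,\tag{4.2}
$$

where $|G|\lesssim|F|+|h\nabla u|$, and $G=-F$ outside $B_{\ell_0}$. In $|x|>\ell_0$ this implies

$$
(\Delta+\kappa^2)\phi=-h\operatorname{div}F,\qquad(h^2\Delta+1)w_{ij}=-h^2(\partial_jF_i-\partial_iF_j).\tag{4.3}
$$

In $|x|>\ell$ we have $u=u_{\rm S}+u_{\rm P}$, where $u_{\rm S}=-h\operatorname{div}w$ and $u_{\rm P}=-\nabla\phi$.

### 4.1. Uniform a priori bounds

**Lemma 4.1 (Volume and trace bounds).** *For every $R>\ell$,*

$$
\|u\|_{H_h^2(\Omega_R)}+\|\nabla\phi\|_{\Omega_R}+(1+\kappa)\|\phi\|_{\Omega_R}\lesssim1.\tag{4.4}
$$

*In addition,*

$$
\|h\nabla u\|_\Gamma+\kappa\|\phi\|_\Gamma\lesssim1,\qquad h\|w\|_{H^{1/2}(\Gamma)}\lesssim h^{1/3}.\tag{4.5}
$$

*Proof. Step 1: the exterior region.* Let $\chi$ vanish near $\overline{B_{\ell_0}}$ and equal $1$ outside a compact subset of $B_\ell$. By (4.1) and (4.3), $(h^2\Delta+1)(\chi w)$ is compactly supported and is $O(h)$ in $H_h^{-2}$. By (O1) and interior regularity, $w$ is locally bounded in $H^1_h$ on $\{|x|>\ell_0\}$. Equation (4.2) then bounds $\nabla\phi$ locally in $L^2$ on the shell $\ell_0<|x|<\ell$.

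Let $\phi_1=-(\Delta+\kappa^2)^{-1}h\operatorname{div}F$. By (O1), $\nabla\phi_1=O(h+\varepsilon)$ locally in $L^2$. Applying (O2) to the components of $\nabla(\phi-\phi_1)$ extends the bound on $\nabla\phi$ to all compact subsets of $\{|x|>\ell_0\}$. Hence $u$ is bounded in $L^2_{\rm loc}$.

In $|x|>\ell$, the fields $u_{\rm S}$ and $u_{\rm P}$ solve Helmholtz equations with wavenumbers at most $1/h$. So $u$ is locally bounded there in every $H_h^k$.

*Step 2: second derivatives.* Lemma B.1 with $k=0$, applied to $h^2u$, bounds $h^2\|u\|_{H^2(\Omega_R)}$ and $\|\nabla\phi\|_{\Omega_R}$. Interpolation bounds $h\nabla u$.

*Step 3: the pressure.* If $\kappa_0>0$, we test the second equation of (4.2) with $\chi^2\phi$, where now $\chi\in C_c^\infty(\mathbb R^d)$ is real. This gives $\kappa^2\|\chi\phi\|_\Omega^2\lesssim1+\|\chi\phi\|_\Omega$, and (4.4) follows.

Suppose that $\kappa_0=0$. Since $w$ is antisymmetric, $u_{\rm S}$ has zero flux through $\partial B_R$. The flux of $\nabla\phi$ is therefore $-\int_{\Omega_R}\kappa^2\phi/b$. By (O2),

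$$
\Big|\int_{\partial B_R}\phi\Big|\lesssim\kappa^2|\log\kappa|\,\|\phi\|_{\Omega_R}.\tag{4.6}
$$

Poincaré's inequality gives (4.4) in this case too.

*Step 4: the traces.* Let $X$ be a smooth compactly supported field equal to $\nu$ on $\Gamma$. Multiply (1.1) by $h^2(X\cdot\nabla)\bar u$, take real parts and integrate by parts. This is the Rellich identity of [5, Section 3], and it gives

$$
h^2\int_\Gamma\big(\mu|\partial_\nu u|^2+(\lambda+\mu)|\operatorname{div}u|^2\big)
\lesssim1+\Big|\sum_{i,k}\int_\Omega h^2\lambda(\operatorname{div}u)\,\partial_iX_k\,\partial_k\bar u_i\Big|.
$$

The other volume terms are bounded by (4.4), because $h^2\lambda|\operatorname{div}u|^2\lesssim\kappa^2|\phi|^2$ and $|\nabla\lambda|\lesssim\lambda$. In the remaining integral we move $\partial_k$ off $\bar u_i$. There is no boundary term, and the result is bounded by $C\|\phi\|_{H^1}\|u\|\lesssim1$. This proves the first part of (4.5).

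Finally, write $h^2u=v_0+v_1$, where $-\operatorname{div}\sigma(v_0)=h\rho F$ in $\Omega_R$ and $v_0=0$ on $\partial\Omega_R$. Lemma B.1 gives $\|v_0\|_{H^2}\lesssim h$ and $\|v_1\|_{H^3}\lesssim h^{-1}$. Thus $\nabla v_1$ is $O(h)$ in $L^2(\Gamma)$ and $O(h^{-1})$ in $H^{3/2}(\Gamma)$. By interpolation it is $O(h^{1/3})$ in $H^{1/2}(\Gamma)$, and so is $h^2\nabla u$. ∎

### 4.2. Pressure waves

**Proposition 4.2 (Vanishing of the pressure energy).** *For every $R>\ell$,*

$$
\|\nabla\phi\|_{\Omega_R}+(1+\kappa)\|\phi\|_{\Omega_R}\to0.
$$

*Proof.* We test (4.2) with $\nabla\zeta$, where $\zeta\in H^1(\Omega)$ has bounded support. Since $w$ is antisymmetric, $w\nu$ is tangent to $\Gamma$, and

$$
\int_\Omega\big(\rho^{-1}\nabla\phi\cdot\nabla\bar\zeta-\kappa^2b^{-1}\phi\bar\zeta\big)
=h\int_\Omega G\cdot\nabla\bar\zeta+\int_\Gamma g\bar\zeta,
\qquad g=-h\operatorname{div}_\Gamma(c_{\rm S}^2w\nu).\tag{4.7}
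$$

The last integral is a duality pairing. By (4.5),

$$
\|g\|_{H^{-1}(\Gamma)}\lesssim h,\qquad\|g\|_{H^{-1/2}(\Gamma)}\lesssim h^{1/3}.\tag{4.8}
$$

It suffices to prove that $(1+\kappa)\phi\to0$ in $L^2_{\rm loc}$. Taking $\zeta=\chi^2\phi$ in (4.7) then gives $\nabla\phi\to0$.

*Case $\kappa_0<\infty$.* Any weak $H^1_{\rm loc}$ limit $\phi_0$ satisfies

$$
\operatorname{div}(\rho^{-1}\nabla\phi_0)+\kappa_0^2\lambda_0^{-1}\phi_0=0,\qquad\partial_\nu\phi_0=0\ \text{ on }\Gamma.
$$

If $\kappa_0>0$, passing to the limit in Green's representation formula shows that $\phi_0$ is outgoing. It vanishes by Rellich's lemma and unique continuation.

If $\kappa_0=0$, then $\phi_0$ is harmonic for $|x|>\ell$. By (O2) it has no growing modes, and by (4.6) its spherical means vanish. Hence $\phi_0=O(|x|^{1-d})$, and integration by parts gives $\phi_0=0$. In both cases compactness gives $\phi\to0$ in $L^2_{\rm loc}$.

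*Case $\kappa_0=\infty$.* Now $T_{\rm P}<\infty$, and we use $\hbar=1/\kappa$ as semiclassical parameter. Note that $h=\varepsilon\hbar$. Let $z_1\in H^1(\Omega)$ solve the coercive problem

$$
\int_\Omega\big(\hbar^2\rho^{-1}\nabla z_1\cdot\nabla\bar\zeta+b^{-1}z_1\bar\zeta\big)=h\int_\Omega G\cdot\hbar\nabla\bar\zeta\qquad\forall\zeta\in H^1(\Omega).
$$

Then $\|z_1\|_{H^1_\hbar}\lesssim h$ and $\|z_1\|_\Gamma\lesssim h\hbar^{-1/2}\to0$.

Put $z=\kappa\phi-z_1$. Let $P$ be the operator of Section 3 with parameter $\hbar$ and with $\alpha=1/\rho$, $\beta=1/\lambda_0$, $V=\lambda_0/b$. Multiplying (4.7) by $\hbar$, we find

$$
Pz=2Vz_1=o(\hbar)\ \text{ in }L^2,\qquad\hbar\partial_\nu z=-\rho g\ \text{ on }\Gamma.
$$

By (4.8), $\|g\|_{H_\hbar^{-1}(\Gamma)}\lesssim h/\hbar=\varepsilon$. By Lemma 4.1, $z$ is bounded in $H^1_{\hbar,\rm loc}$ and in $L^2(\Gamma)$. Case (N) of Lemma 3.1, with $\delta\to0$, therefore gives $\int Ha\,dm[z,z]\le0$ for every multiplier $a$.

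Take $\tau$ and $T'$ from Lemma 3.2 for $c_{\rm P}$, an outer cutoff $\chi$, and $a=\chi(\tau-T')$. The sequences $z$ and $\kappa\phi$ have the same measure, so (O3) applies, and $Ha\ge\chi$ on its support. Thus $\kappa\phi\to0$ in $L^2(\Omega_R)$ for some $R>\ell$. By (O2) the same holds for every $R$. ∎

### 4.3. Shear waves

From now on $c=c_{\rm S}$, $\alpha=\mu$, $\beta=\rho$ and $V=1$. The operators $P$ and $A$ act on Cartesian components. Set

$$
\psi=h^2\big((\lambda+\mu)\operatorname{div}u+\nabla\mu\cdot u\big),\qquad
e=\frac1{\varepsilon^2(\lambda+\mu)},\qquad s=\sqrt{e/\rho}\,\kappa\psi .
$$

Then $e\to1/\lambda_0$ in $C^\infty$. Lemma 4.1 and Proposition 4.2 give

$$
\psi\to0\text{ in }H^1_{\rm loc},\qquad s\to0\text{ in }H^1_{h,\rm loc},\qquad\|s\|_\Gamma\lesssim1.\tag{4.9}
$$

We also have

$$
h^2\operatorname{div}\sigma(u)=h^2\operatorname{div}(\mu\nabla u)+\nabla\psi-h^2(\operatorname{div}u)\nabla\mu-h^2(\nabla^2\mu)u,
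$$

and $h\operatorname{div}u=\varepsilon\kappa\phi/b\to0$. Hence, with a remainder measured in $L^2$,

$$
Pu=\rho^{-1}\nabla\psi+hF+o(h),\qquad\operatorname{div}u=e\kappa^2\psi-e\varepsilon^2\nabla\mu\cdot u.\tag{4.10}
$$

Case (D) of Lemma 3.1 applies to $u$, and we write $m=m[u,u]$. However, $\nabla\psi$ is only known to be $o(1)$, while (3.4) divides it by $h$. The next lemma deals with this term.

**Lemma 4.3 (Sign of the pressure term).** *Let $a$ be a multiplier such that*

$$
a(y,0,1)+a(y,0,-1)=0\quad\text{for small }y_d,\tag{4.11}
$$

*where the arguments are $(y,\eta',\eta_d)$. Construct $A$ with boundary charts in which (4.11) holds. Then*

$$
\limsup h^{-1}\operatorname{Im}\int_\Omega\nabla\psi\cdot\overline{Au}\le C\delta .
$$

*Proof.* We work in a boundary chart. In the interior the argument is the same, without boundary terms. Integration by parts gives $h^{-1}\int\nabla\psi\cdot\overline{Au}=I_1+I_2+I_3$, where

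$$
I_1=-\frac1h\sum_i\int_\Omega\psi\,\overline{[\partial_{x_i},A]u_i},\qquad
I_2=-\frac1h\int_\Omega\psi\,\overline{A\operatorname{div}u},\qquad
I_3=-\frac1h\int_\Gamma\psi\,\nu\cdot\overline{Au}.
$$

By (4.11), $a_0(y,0)=0$. Both $\xi_i$ and $a_0+a_1\eta_d$ thus vanish on $\{\eta=0\}$, and so does their Poisson bracket. This bracket is the principal symbol of $[\partial_{x_i},A]$, and it has degree at most two in $\eta_d$. Taylor's formula gives

$$
[\partial_{x_i},A]u_i=\sum_{k=1}^dhD_{y_k}E_ku_i+O(h)\quad\text{in }L^2,
$$

where each $E_k$ has the form $B_0+B_1\mathsf D$ with bounded tangential operators $B_0,B_1$. By Lemma 4.1, $E_ku_i$ is bounded in $L^2(\Omega)$ and in $L^2(\Gamma)$. Moving $D_{y_k}$ onto $\psi$ shows that $|I_1|\lesssim\|\psi\|_{H^1}\to0$.

In $I_2$ we insert (4.10). The term containing $\nabla\mu$ contributes $O(\varepsilon\kappa\|\psi\|)=o(1)$. Commuting $A$ with the smooth weights costs $O(\|s\|^2_{H^1_h})=o(1)$. Hence $I_2=-h^{-1}(s,As)+o(1)$, and (3.3) gives

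$$
\operatorname{Im}I_2=\tfrac12\langle A_1s,s\rangle+o(1).
$$

On $\Gamma$, the condition $u=0$ implies

$$
Au=A_1\mathsf Du,\qquad\nu\cdot\mathsf Du=-ihc\operatorname{div}u=-ihce\kappa^2\psi .
$$

Commuting $\nu$ with $A_1$ changes $I_3$ by $O(\|\psi\|_\Gamma)=o(1)$. Since $\langle\cdot,\cdot\rangle$ uses the measure $\rho c\,dS$, we obtain

$$
I_3=-i\big\langle(\rho c)^{-1}\kappa\psi,\ A_1(ce\kappa\psi)\big\rangle+o(1)=-i\langle A_1s,s\rangle+o(1).
$$

Altogether, $\operatorname{Im}(I_1+I_2+I_3)=-\frac12\langle A_1s,s\rangle+o(1)$. We conclude by (3.2), (4.9) and the sharp Gårding inequality. ∎

Let $\mathcal N^\pm=\{y_d=0,\ \eta'=0,\ \eta_d=\pm1\}$ and $\mathcal N=\mathcal N^+\cup\mathcal N^-$. These are the points of normal incidence.

**Proposition 4.4 (Transport inequality).** *The inequality*

$$
\int Ha\,dm\le\operatorname{Im}\int a\,dm[F,u]\tag{4.12}
$$

*holds in each of the following cases:*

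*(i) $a$ is a multiplier with $a\ge0$ on $\mathcal N^+$ and $a\le0$ on $\mathcal N^-$;*

*(ii) $a=-\chi$, where $\chi\in C_c^\infty(\mathbb R^d)$ is real, radial, and equal to $1$ near $\overline{B_\ell}$.*

*Moreover, $m$ is carried by $\{x\cdot\xi\ge0\}$ over $|x|>\ell$.*

*Proof.* In $|x|>\ell$ we have $u-u_{\rm S}=-\nabla\phi\to0$, so the last statement is (O3).

(i) If (4.11) holds, then (4.12) follows from (3.4), (4.10) and Lemma 4.3 by letting $\delta\to0$.

To remove (4.11), fix $\theta\in C_c^\infty(\mathbb R;[0,1])$, equal to $1$ near $0$ and nonincreasing on $[0,\infty)$. The function $\theta(y_d/t)\,y_d\eta_d$ is a multiplier satisfying (4.11). As $t\to0$ it tends to zero uniformly on $\Sigma$, while its $H$-derivative tends boundedly to $\eta_d^2\,\mathbf 1_{\{y_d=0\}}$. Hence $m(\mathcal N)=0$.

For $a$ as in (i), put

$$
a_t=a\,\big[1-\theta(y_d/t)\,\theta\big((1-r)/t^2\big)\big].
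$$

This is a multiplier satisfying (4.11). On $\Sigma$ it differs from $a$ only in an $O(t)$-neighborhood $\mathcal N_t$ of $\mathcal N$. By (2.1), $|Hr|\lesssim1-r$, so the $H$-derivative of the second cutoff is bounded. The derivative of the first cutoff contributes

$$
-t^{-1}\theta'(y_d/t)\,\theta\big((1-r)/t^2\big)\,a\eta_d .
$$

This is bounded below, since $a\eta_d\ge-Ct$ on $\mathcal N_t$. Thus $Ha_t\ge Ha-C\mathbf 1_{\mathcal N_t}$ on $\Sigma$. We apply (4.12) to $a_t$ and let $t\to0$. Neither $m$ nor, by Cauchy–Schwarz, $m[F,u]$ charges $\mathcal N$, which proves (i).

(ii) Multiply (1.1) by $\bar u$, integrate over $\Omega_R$, take imaginary parts and let $R\to\infty$. The far-field pattern $u_{\rm S}^\infty$ is tangential and $u_{\rm P}^\infty$ is radial, so

$$
-\operatorname{Im}(F,u)=\|u_{\rm S}^\infty\|^2+\varepsilon^{-1}\|u_{\rm P}^\infty\|^2\ge\|u_{\rm S}^\infty\|^2 .
$$

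For every $R>\ell$, conservation of the Helmholtz flux gives $\|u_{\rm S}^\infty\|^2=\operatorname{Im}\int_{\partial B_R}h\partial_{|x|}u_{\rm S}\cdot\overline{u_{\rm S}}$. Averaging against $-\chi'(R)\,dR$ shows that $\|u_{\rm S}^\infty\|^2\to-\int H\chi\,dm$. Since $\chi=1$ on the support of $F$, this proves (ii). ∎

## 5. Sharp stability estimates for nontrapping scatterers

**Theorem 5.1 (Stability estimate).** *Along every admissible sequence,*

$$
\limsup\mathscr C(\omega,\Lambda)\le T_{\rm S}/\pi .
$$

*In particular, suppose that $T_{\rm S}$ and $T_{\rm P}$ are finite, and let $\delta>0$. There are $\omega_0$, $\Lambda_0$ and $C$ such that, for all $\omega\ge\omega_0$, $\Lambda\ge\Lambda_0$ and $f\in L^2(\Omega_\ell)$,*

$$
\omega\|u\|_{\rho,\Omega_\ell}\le\Big(\frac{T_{\rm S}}\pi+\delta\Big)\|f\|_{\rho,\Omega_\ell}\tag{5.1}
$$

*and*

$$
\|\nabla u\|_{\Omega_\ell}+\|\operatorname{div}u\|_{\lambda,\Omega_\ell}+\omega^{-1}\|u\|_{H^2(\Omega_\ell)}\le C\|f\|_{\Omega_\ell}.\tag{5.2}
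$$

*Proof.* We may assume that $T_{\rm S}<\infty$ and that $\mathscr C\to\mathscr C_\infty\in(0,\infty]$. Choose solutions with

$$
\|u\|_{\rho,\Omega_\ell}=1,\qquad\|F\|_{\rho,\Omega_\ell}\to1/\mathscr C_\infty .
$$

They satisfy (4.1). Fix $T'>T_{\rm S}$, take $\tau$ from Lemma 3.2 and an outer cutoff $\chi$, and set

$$
\vartheta=\frac\pi{2T'},\qquad W=\cot\Big(\frac\pi4+\vartheta\tau\Big)>0.
$$

Since $\tau$ is odd and satisfies (3.1), we have $\pm\tau\ge0$ on $\mathcal N^\pm$. The function $1-W$ increases with $\tau$ and has the sign of $\tau$. Hence $\chi(1-W)$ falls under case (i) of Proposition 4.4. Adding case (ii), we obtain (4.12) for $a=-\chi W$.

On the support of $m$,

$$
H(-\chi W)=\vartheta\chi(1+W^2)H\tau-W\,H\chi\ge\vartheta\chi(1+W^2).
$$

The Cauchy–Schwarz and Young inequalities now give

$$
\vartheta\int\chi(1+W^2)\,dm\le\Big|\int\chi W\,dm[F,u]\Big|\le\vartheta\int\chi W^2\,dm+\frac1{4\vartheta\,\mathscr C_\infty^2}.
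$$

The normalization of $u$ implies $\int\chi\,dm\ge1$. Therefore $\mathscr C_\infty\le1/(2\vartheta)=T'/\pi$, and we let $T'\to T_{\rm S}$.

If $T_{\rm P}<\infty$, every sequence with $\omega,\Lambda\to\infty$ is admissible, so (5.1) follows by contradiction. In the same way, (5.2) follows from (5.1) and (4.4). ∎

## 6. Optimality of the constant

We now show that one long ray forces the constant to be large. The connectedness argument in the next lemma is in the spirit of [15].

**Lemma 6.1 (Long regular rays).** *Assume the finite-contact condition and let $0<T'<T_{\rm S}$. There is a shear ray $\gamma:(-\infty,T']\to\Sigma$ that lies outside $\overline{B_\ell}$ for $t<0$ and over $B_\ell$ for $t>0$. It meets $\Gamma$ finitely many times, always transversally and never at normal incidence.*

*Proof.* Let $\mathcal I$ be the set of points whose ray lies in $\{|x|>\ell,\ x\cdot\xi<0\}$ at some negative time. It is open and nonempty. A ray that leaves $\overline{B_\ell}$ never returns.

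Suppose that all rays through $\mathcal I$ spend time at most $T'$ over $B_\ell$. Then the backward ray from a point of $\mathcal I$ lies in the closed set $\{|x|\ge\ell+1,\ x\cdot\xi\le-1\}$ after a locally bounded time. By continuity of the flow, $\mathcal I$ is closed. Since $\Sigma$ is connected, $\mathcal I=\Sigma$, and so $T_{\rm S}\le T'$, a contradiction.

Thus a nonempty open set of points generates rays that come from infinity and spend more than $T'$ over $B_\ell$. Almost every ray has only transversal reflections, finitely many in bounded time [8, Chapter 6]. Among these, the rays through $\mathcal N$ form a null set, since they fill countably many manifolds of dimension $d<2d-1$. ∎

**Theorem 6.2 (Exact limit).** *Under the finite-contact condition, along every admissible sequence,*

$$
\lim\mathscr C(\omega,\Lambda)=\frac{T_{\rm S}}\pi\in(0,\infty].
$$

*Proof.* By Theorem 5.1, it suffices to assume $\mathscr C\to\mathscr C_\infty<\infty$ and prove $\mathscr C_\infty\ge T_{\rm S}/\pi$. Every bounded sequence of sources then satisfies (4.1). Take $T'$ and $\gamma$ as in Lemma 6.1. The ray $\gamma$ is injective because it comes from infinity. Let $m_\gamma$ denote the restriction of a defect measure to $\gamma$, viewed as a measure in $t$.

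*Step 1: transport along $\gamma$.* Near a compact piece of $\gamma$, the reflected flow provides coordinates $(t,\varrho)$ on $\Sigma$ in which $H=\partial_t$ and $\gamma=\{\varrho=0\}$. They take the same values at the two ends of each reflection.

Let $p\in C_c^\infty(-\infty,T')$ be real, and let $\theta$ be the cutoff used in Proposition 4.4. For small $\delta'$, both functions $\pm p(t)\theta(|\varrho|/\delta')$ extend to multipliers that vanish on $\mathcal N$. Hence (4.12) is an equality for them.

Apply this to all linear combinations of two solutions $u,\tilde u$ with bounded sources $F,\tilde F$. Polarizing and letting $\delta'\to0$, we get

$$
\frac d{dt}m_\gamma[u,\tilde u]=\frac i2\big(m_\gamma[F,\tilde u]-m_\gamma[u,\tilde F]\big)\quad\text{on }(-\infty,T').\tag{6.1}
$$

By the last statement of Proposition 4.4, $m_\gamma[u,\tilde u]=0$ for $t<0$.

*Step 2: a solution that charges $\gamma$.* Fix a small $\delta>0$. Choose Cartesian coordinates $(x_1,x_\perp)$ in which $\gamma$ lies over $(t,0)$, in the homogeneous region, for $t\le2\delta$. For $p\in C_c^\infty(-\delta,2\delta)$, set

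$$
Y_p=h^{1-(d-1)/8}\,\nabla^\perp\Big(e^{ix_1/h}\,p(x_1)\,\theta(h^{-1/4}|x_\perp|)\Big),
$$

where $\nabla^\perp=(-\partial_2,\partial_1)$, completed by $0$ if $d=3$. This field is divergence free and bounded in $H_h^1$. Its measure is carried by $\gamma(\operatorname{supp}p)$, and

$$
h^2\operatorname{div}\sigma(Y_p)+Y_p=(h^2\Delta+1)Y_p=2ihY_{p'}+O(h^{3/2})\quad\text{in }L^2.
$$

Let $\tilde u$ be the solution with source $\tilde F=Y_{p_0}$, where $p_0\in C_c^\infty(0,\delta)$ is nonnegative and nonzero. Test its equation with $Y_{p_1}$, where $p_1=1$ near $[0,\delta]$. This gives

$$
2i(\tilde u,Y_{p_1'})=(Y_{p_0},Y_{p_1})+o(1),
$$

and the right-hand side has a positive limit. Hence $m_\gamma[\tilde u,\tilde u]$ charges $\operatorname{supp}p_1'$. It vanishes for $t<0$, so it charges $(\delta,2\delta)$. By (6.1),

$$
m_\gamma[\tilde u,\tilde u]=c_0\,dt\quad\text{on }(\delta,T'),\qquad c_0>0.
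$$

*Step 3: an almost optimal source.* Let $p\in C_c^\infty(\delta,T')$ be real and vanish near the reflection times. Choose a real $\varphi\in C_c^\infty(\Omega_\ell\times\mathbb R^d)$ equal to $p(t)\theta(|\varrho|/\delta')$ on $\Sigma$. Let $u$ be the solution with source $F=\varphi(x,hD)\tilde u$, the kernel being cut off inside $\Omega_\ell$.

By (6.1), $m_\gamma[u,u]=0$ for $t<\delta$, and hence $m_\gamma[u,\tilde F]=0$. Also $m_\gamma[F,\tilde u]=c_0p\,dt$. Writing $q(t)=\int_\delta^tp$, we obtain from (6.1) and Cauchy–Schwarz that, on $(\delta,T')$,

$$
m_\gamma[u,\tilde u]=\tfrac i2c_0q\,dt,\qquad m_\gamma[u,u]\ge\tfrac14c_0q^2\,dt .
$$

It follows that

$$
\frac{c_0}4\int_\delta^{T'}q^2\le\liminf\|u\|^2_{\rho,\Omega_\ell}\le\mathscr C_\infty^2\int\varphi^2\,dm[\tilde u,\tilde u].
$$

As $\delta'\to0$, the last integral tends to $c_0\int p^2$. Thus $\|q\|\le2\mathscr C_\infty\|p\|$ in $L^2(\delta,T')$, and by density this holds for every real $p\in L^2(\delta,T')$. The choice

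$$
p(t)=\cos\frac{\pi(t-\delta)}{2(T'-\delta)}
$$

gives $\mathscr C_\infty\ge(T'-\delta)/\pi$. We let $\delta\to0$ and $T'\to T_{\rm S}$. ∎

## 7. Examples

In this section $k_{\rm S}$ denotes the shear wavenumber at infinity, and $o(1)$ refers to $\min(\omega,\Lambda)\to\infty$.

### 7.1. Obstacles in a homogeneous solid

If the coefficients are constant, shear and pressure rays follow the same billiard trajectories. Let $L$ be the supremum of their lengths in $\overline{B_\ell}$.

**Corollary 7.1 (Characterization of robust stability).** *Assume constant coefficients and the finite-contact condition, which holds for instance if $\Gamma$ is real analytic. The following are equivalent:*

*(a) the obstacle is nontrapping, that is, $L<\infty$;*

*(b) there is $C$ such that $\omega^2\|u\|_{\Omega_\ell}\le Ck_{\rm S}\ell\,\|f\|_{\Omega_\ell}$ for all $f$ and all sufficiently large $\omega$ and $\lambda/\mu$.*

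*In this case the best constant in (b) converges to $L/(\pi\ell)$.*

*Proof.* If $L<\infty$, apply Theorems 5.1 and 6.2. If $L=\infty$, apply Theorem 6.2 to an admissible sequence with $\Lambda=\omega^2$. ∎

Every smooth nontrapping obstacle is therefore covered, however far it is from being star-shaped. Without an obstacle the limit is $2/\pi$. This may be compared with the coefficient $17$ in the all-frequency bound of [5, Appendix A].

### 7.2. Radially monotone media

Assume, as in [5, Section 7], that $x\cdot\nu\ge0$ on $\Gamma$ and that

$$
x\cdot\nabla\rho\ge-\Theta_\rho\rho,\qquad x\cdot\nabla\mu\le\Theta_\mu\mu,\qquad x\cdot\nabla\lambda_0\le\Theta_\lambda\lambda_0,
$$

with $\Theta=\Theta_\rho+\max(\Theta_\mu,\Theta_\lambda)<2$. For both speeds,

$$
H(x\cdot\xi)=1-\frac{x\cdot\nabla c}{c}\ge1-\frac\Theta2\quad\text{on }\Sigma,
$$

and contact with $\Gamma$ can only increase $x\cdot\xi$. Since $|x\cdot\xi|\le\ell$ over $\partial B_\ell$, both travel times are at most $4\ell/(2-\Theta)$. Theorem 5.1 yields

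$$
\omega^2\|u\|_{\rho,\Omega_\ell}\le\Big(\frac4{\pi(2-\Theta)}+o(1)\Big)k_{\rm S}\ell\,\|f\|_{\rho,\Omega_\ell}.
$$

### 7.3. Long pressure waves

If $\Lambda\gtrsim\omega^2$, the pressure wavelength is at least comparable to the size of the scatterer. Theorems 5.1 and 6.2 then hold for every smooth positive $\lambda_0$. Under the finite-contact condition, $\mathscr C$ stays bounded in this regime exactly when shear rays are nontrapping. For smaller $\Lambda$, we do not claim that the hypothesis $T_{\rm P}<\infty$ is necessary.

## Appendix A. Construction of the escape function

We prove Lemma 3.2 by enlarging the dynamics slightly and mollifying a travel time, as in converse Lyapunov theorems [7]. Uniqueness of rays is not needed.

Let

$$
K=\Sigma\cap\{|x|\le\ell\},\qquad K'=\{x\in\Gamma,\ c|\xi|\le1\},\qquad N=\nu\cdot\nabla_\xi .
$$

A *$\delta$-chain* is a continuous polygonal path in $\mathbb R^{2d}$ with the following property. Each edge lies in an open ball of radius $\delta$ around some point $z$, and has velocity either $H(z)$ with $z\in K$, or $N(z)$ with $z\in K'$. The *duration* of the chain is the total parameter length of its edges of the first kind.

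*Step 1: chains are short.* Fix $T''\in(T,T')$. We claim that, for small $\delta$, all $\delta$-chains have duration less than $T''$. Otherwise there are chains of duration exactly $T''$ with $\delta\to0$.

Extend $\nu$ smoothly. Along these chains the function $\xi\cdot\nu(x)$ is bounded. Its derivative is bounded on edges of the first kind, and at least $1/2$ on edges of the second kind. The total parameter lengths are therefore bounded. By the Arzelà–Ascoli theorem, a subsequence converges to a Lipschitz path in $K\cup K'$ with velocity

$$
\iota H+(1-\iota)N,\qquad0\le\iota\le1,\qquad\int\iota=T''.
$$

Here $\iota$ is a weak-$*$ limit of the indicators of the edges of the first kind. Almost everywhere, $\iota=1$ outside $K'$ and $\iota=0$ outside $K$.

We use $t=\int\iota$ as time and check that the limit is a ray. It follows $H$ over $\Omega$. Near $\Gamma$, the variables $(y,\eta')$ are Lipschitz and obey Hamilton's equations, while

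$$
d\eta_d=\tfrac12r_d\,dt+d\varsigma
$$

for a nonnegative measure $\varsigma$ carried by $\{y_d=0\}$. Both one-sided limits of $\eta_d$ satisfy $\eta_d^2=r$. Consider a contact with $\Gamma$, say at $t=0$.

- If $r>0$, the constraint $y_d\ge0$ forces an isolated jump of $\eta_d$ from $-\sqrt r$ to $\sqrt r$.
- If $r=0$ and $r_d>0$, then $y_d$ is strictly convex near $0$. The contact is isolated, $\eta_d$ does not jump, and the path follows $H$.
- If $r=0$ and $r_d\le0$, then (2.1) gives
$$
\eta_d(t)^2=\int_0^tr_d\,\dot y_d\le r_d(0)\,y_d(t)+Ct^2\sup_{|t'|\le|t|}|\eta_d(t')|.
$$
Hence $\eta_d=O(t^2)$, and the velocity at $0$ is $H-\frac12r_d\,\partial_{\eta_d}$.

The limit is thus a ray of duration $T''>T$ over $\overline{B_\ell}$. This contradiction proves the claim.

*Step 2: mollification.* Fix $\delta$ as in the claim. Let $\tau_0(z)\in[0,T'']$ be the supremum of the durations of $\delta$-chains ending at $z$, or $0$ if there are none. Small translates of a chain are chains, so $\tau_0$ is lower semicontinuous.

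For $|z'-z|<\delta/2$ and small $t>0$, appending an edge gives

$$
\tau_0(z'+tH(z))\ge\tau_0(z')+t\quad(z\in K),\qquad\tau_0(z'+tN(z))\ge\tau_0(z')\quad(z\in K').
$$

Let $\tau_1$ be the convolution of $\tau_0$ with a nonnegative mollifier supported in the open ball of radius $\delta/2$. Then $H\tau_1\ge1$ on $K$ and $N\tau_1\ge0$ on $K'$.

The map $\xi\mapsto-\xi$ reverses both $H$ and $N$. So the odd part of $\tau_1$ satisfies the same two inequalities, and its modulus is at most $T''/2$. The inequality for $N$ implies (3.1). We obtain $\tau$ by multiplying this odd part by a number in $(1,T'/T'')$. Then $H\tau>1$ on $K$, and $\ell'$ exists by continuity. ∎

## Appendix B. Elliptic regularity uniform in the Lamé ratio

**Lemma B.1 (Shift estimate).** *Let $R>\ell$ and $k\in\{0,1\}$. For large $\Lambda$, every $v\in H^1(\Omega_R)$ satisfies*

$$
\|v\|_{H^{k+2}(\Omega_R)}+\|\nabla(\lambda\operatorname{div}v)\|_{H^k(\Omega_R)}
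\lesssim\|\operatorname{div}\sigma(v)\|_{H^k(\Omega_R)}+\|v\|_{H^{k+3/2}(\partial\Omega_R)},
$$

*whenever the right-hand side is finite.*

*Proof.* For fixed $\Lambda$, elliptic regularity gives $v\in H^{k+2}$. With $p=\lambda\operatorname{div}v$, the pair $(v,-p)$ solves a Stokes system with the smooth viscosity $\mu$ on the smooth connected domain $\Omega_R$. Its Dirichlet problem is elliptic in the sense of [1], and its kernel consists of the constant pressures. The stated estimate therefore holds with $\|\operatorname{div}v\|_{H^{k+1}}$ added on the right.

Poincaré's inequality in the form $\|p\|\lesssim\|\nabla p\|+|\int p/\lambda_0|$ gives

$$
\|\operatorname{div}v\|_{H^{k+1}}\lesssim\Lambda^{-1}\|p\|_{H^{k+1}}\lesssim\Lambda^{-1}\|\nabla p\|_{H^k}+\Big|\int_{\Omega_R}\operatorname{div}v\Big|.
$$

The last integral is bounded by the boundary norm of $v$, and the term containing $\nabla p$ is absorbed when $\Lambda$ is large. ∎
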